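\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pf}{{\rm Pf}\,}
\newcommand{\at}{\tilde{\alpha}_G}
\newcommand{\ov}{\overline}

\begin{document}

\title{Lowering $\alpha_s$ by Suppressing Proton Decay\\
in Supersymmetric $SO(10)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-loop relation is derived between the suppression of $d=5$ proton
decay and the total GUT threshold correction to $\alpha_s$, for arbitrary
Higgs representations and superpotential. It implies that if the
suppression is due to the breaking of a $U(1)$ by a single parameter,
$\alpha_s$ rises at a universal rate, whatever other multiplets become
light. It is then shown that the sign of the correlation can be reversed
in the minimal model, which has one adjoint pointing along $B-L$. The
Pfaffian of the adjoint gives mass to the weak triplet but not to the
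color octet. An $R$ symmetry then makes the octet mass and the
proton-decay amplitude proportional to the same parameter, to all orders
in the superpotential. No charged multiplet is added, and the
cancellation to one part in $10^8$ needed in the existing minimal model
is avoided.
\end{abstract}

\section{Introduction}

Supersymmetric unification makes conflicting demands on the colored
Higgsinos. The longevity of the proton requires their effective mass to
exceed the unification scale $M_G$ by a large factor $F$. The measured
$\alpha_s$ requires a threshold correction $\epsilon_3$ at $M_G$ of about
$-0.02$ to $-0.03$ for sparticles below a TeV [1,2], and this favors
$F<1$. The precise target depends on the sparticle spectrum, and the
correlation continues to constrain models [3].

Barr [1] showed that in a broad class of $SO(10)$ models the
doublet-triplet sector contributes $(3\at/5\pi)\ln(rF)$ to $\epsilon_3$.
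Here $r$ is a ratio of cofactors, assumed to be the same for all Higgs
fields that couple to matter. For models with one adjoint he compensated
this term by adding split multiplets. Their masses are unrelated to $F$,
and he noted that the compensation is therefore accidental.

Three later results bear on the question. Maekawa and Yamashita [4] found
that when all vacuum expectation values (VEVs) are set by anomalous
$U(1)$ charges, the entire heavy spectrum affects the couplings as in
minimal $SU(5)$, up to unknown coefficients of order one. Babu and Barr
[5] showed that Higgsino exchange can be eliminated with one adjoint if
its VEV points along $I_{3R}$. They also showed that, without larger
representations, this is impossible for the usual $B-L$ direction of the
Dimopoulos-Wilczek mechanism [6]. For that direction Babu, Pati and
Tavartkiladze [7], building on Barr and Raby [8], constructed a minimal
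model that is stable to all orders, and computed its thresholds. It
accommodates both $\alpha_s$ and the proton lifetime, but only if two
unrelated terms in a determinant cancel to about one part in $10^8$.

In section 2 we fix notation and review the difficulty in the minimal
model. In section 3 we extend Barr's theorem from the doublet-triplet
sector to the whole theory, gauge multiplets included, and remove the
assumption on cofactors. The result tells us what kind of parameter can
change the correlation between $\alpha_s$ and $F$.

In section 4 we find such a parameter in the minimal $B-L$ model. With
it, the coefficient of $\ln F$ in $\epsilon_3$ changes from $+3\at/5\pi$
to $-9\at/10\pi$, so that one small number both protects the proton and
lowers $\alpha_s$.

\section{The difficulty in the minimal model}

We work with canonical kinetic terms and one-loop thresholds in the
$\ov{\rm DR}$ scheme. Let $\gamma$ label a type of standard model
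multiplet, a complex representation being counted together with its
conjugate. Let $b_i^\gamma$ be its indices and $M_\gamma$ the chiral mass
matrix. The MSSM couplings extrapolated to $M_G$ obey [2,9]
\begin{equation}
\alpha_i^{-1}=\alpha_G^{-1}-\frac{1}{2\pi}\sum_\gamma b_i^\gamma\ell_\gamma,
\qquad
\ell_\gamma=\ln{\det}'\frac{M_\gamma}{M_G}-2\ln\frac{M_{V\gamma}}{M_G}.
\tag{1}
\end{equation}
Here $\det'$ is the product of the nonzero singular values, and the last
term is present if there is a massive gauge multiplet of type $\gamma$.
The scale $M_G$ is defined by $\alpha_1=\alpha_2\equiv\at$, and
$\epsilon_3\equiv1-\at/\alpha_3(M_G)$. Since
$\sum(b_1^\gamma-b_2^\gamma)\ell_\gamma=0$ at this scale,
\begin{equation}
\epsilon_3=\frac{3\at}{10\pi}\sum_\gamma w_\gamma\ell_\gamma,\qquad
w_\gamma=\frac53\left(b_3^\gamma-\frac32b_2^\gamma+\frac12b_1^\gamma\right).
\tag{2}
\end{equation}
The types found in the {\bf 10}, {\bf 16} and {\bf 45} are
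\[
\begin{array}{c|c|c|r}
\gamma&\mbox{representation}&(b_1,b_2,b_3)&w_\gamma\\ \hline
d&(\ov{\bf 3},{\bf 1},\frac13)+H.c.&(\frac25,0,1)&2\\
L&({\bf 1},{\bf 2},-\frac12)+H.c.&(\frac35,1,0)&-2\\
Q&({\bf 3},{\bf 2},\frac16)+H.c.&(\frac15,3,2)&-4\\
u&(\ov{\bf 3},{\bf 1},-\frac23)+H.c.&(\frac85,0,1)&3\\
e&({\bf 1},{\bf 1},1)+H.c.&(\frac65,0,0)&1\\
X&({\bf 3},{\bf 2},-\frac56)+H.c.&(5,3,2)&0\\
8&({\bf 8},{\bf 1},0)&(0,0,3)&5\\
3&({\bf 1},{\bf 3},0)&(0,2,0)&-5
\end{array}
\]
The weights add to zero in any complete $SU(5)$ multiplet, because there
$b_1=b_2=b_3$.

Let $c_5$ be the tree-level coefficient of a proton-decay operator in
${\bf 10}_i{\bf 10}_j{\bf 10}_k\ov{\bf 5}_l$. Let $y$ and $\bar y$ be the
MSSM up and down Yukawa couplings with family indices $ij$ and $kl$.
Taking all three to be nonzero, we define
\begin{equation}
M_{\rm eff}=|y\bar y/c_5|,\qquad F=M_{\rm eff}/M_G .
\tag{3}
\end{equation}
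In minimal $SU(5)$, $M_{\rm eff}$ is the colored Higgsino mass.

The minimal $SO(10)$ Higgs sector [8] consists of an adjoint $A$, vectors
$T_1$ and $T_2$, spinors $C+\ov C$ with VEVs, spinors $C'+\ov C'$ without
VEVs, and singlets. The adjoint has
\begin{equation}
\langle A\rangle={\rm diag}(0,0,a,a,a)\otimes i\sigma_2 .
\tag{4}
\end{equation}
The total correction for this sector is given by Eq.~(10) of [7], which
in our notation reads
\begin{equation}
\epsilon_3=\frac{3\at}{10\pi}\left[2\ln F+
\ln\left(\frac{16}{81}\,|1-\xi|\left|\frac{m_8}{m_3}\right|^5\right)\right].
\tag{5}
\end{equation}
Here $m_8$ and $m_3$ are the masses of the octet and weak triplet in $A$,
and $\xi$ is proportional to the $\ov C'C'$ mass. Both [7] and [8] have
$|m_8/m_3|=2$. With $\xi=0$ and $F=10^3$ this gives
$\epsilon_3\simeq+0.06$. In [7] agreement with experiment is obtained for
$|1-\xi|^{1/2}\sim10^{-4}$, which the authors identify as the one small
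number that their model leaves unexplained.

Eq.~(5) suggests making the octet light instead. The benefit of
$m_8<m_3$ is well known in $SU(5)$ [10]. What is needed in $SO(10)$ is a
reason for $m_8\ll m_3$, and a reason for the ratio to follow $F$.

\section{The total correction and p-decay in general}

Let us first try an example. Take the model of [8] and multiply its
adjoint superpotential by a small number. The octet becomes light, but so
does the weak triplet, and Eq.~(5) is unchanged. If we multiply the terms
containing $C'$ and $\ov C'$ by a small number instead, many multiplets
become light, again with no effect. Both operations can be undone by
rescaling the fields and the superpotential. We now show that such
operations never help.

Consider an $SO(10)$ theory with any Higgs representations and any
holomorphic superpotential $W$, renormalizable or not. The three families
are {\bf 16}'s and are the only fields odd under matter parity. Let $v$
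be a supersymmetric vacuum that breaks $SO(10)$ to the standard model
group. We assume that the only massless charged Higgs multiplets are the
eaten ones and one pair of doublets.

The $n_\gamma\times n_\gamma$ matrix $M_\gamma$ then has one right null
vector $N$ and one left null vector $\ov N$ for $\gamma=X,Q,u,e,L$, and is
invertible otherwise. We write $k_\gamma=1$ in the first case and
$k_\gamma=0$ in the second. For the four eaten types gauge invariance
lets us choose $N=tv$ and $\ov N=t^\dagger v$, where
$t=(T^1+iT^2)/\sqrt2$ is a canonically normalized broken generator. For
$L$ the null vectors are the MSSM doublets. Complete $N$ and $\ov N$ to
bases by adding columns $B$ and $\ov B$, and define
\begin{equation}
\tau_\gamma=\frac{\det(\ov B^{\,T}M_\gamma B)}{\det(N,B)\,\det(\ov N,\ov B)} .
\tag{6}
\end{equation}
This does not depend on $B$. Adding multiples of $N$ to its columns
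changes nothing, and mixing its columns multiplies numerator and
denominator equally. The same holds for $\ov B$. When $k_\gamma=0$ we set
$\tau_\gamma=\det M_\gamma$.

Choosing $B$ and $\ov B$ orthonormal and orthogonal to the null vectors
gives $|\tau_\gamma|=\det' M_\gamma/(|N||\ov N|)$. For an eaten type,
$M_{V\gamma}^2=g^2(|tv|^2+|t^\dagger v|^2)$. The difference
$|tv|^2-|t^\dagger v|^2=v^\dagger[t^\dagger,t]v$ is a $D$ term and
vanishes, so $|N||\ov N|=M_{V\gamma}^2/2g^2$. The gauge boson mass
therefore drops out of Eq.~(1). With unit null vectors for $L$,
\begin{equation}
\ell_\gamma=\ln|\tau_\gamma|-n_\gamma\ln M_G+
\begin{cases}
\ln(M_G^3/2g^2),&\gamma=X,Q,u,e,\\
\ln M_G,&\gamma=L,\\
0,&\mbox{otherwise.}
\end{cases}
\tag{7}
\end{equation}
The Higgs fields fill complete $SU(5)$ multiplets, so
$\sum w_\gamma n_\gamma=0$. Also $w_X+w_Q+w_u+w_e=0$ and $w_L=-2$. Hence
$\sum w_\gamma\ell_\gamma=\sum w_\gamma\ln|\tau_\gamma|-2\ln M_G$, or
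\begin{equation}
\epsilon_3=\frac{3\at}{10\pi}\left(2\ln F+\ln I\right),\qquad
I=\left|\frac{c_5}{y\bar y}\right|^2\prod_\gamma|\tau_\gamma|^{w_\gamma}.
\tag{8}
\end{equation}
The doublet null vectors need not be normalized in computing $I$, since
their lengths cancel in $\tau_Ly\bar y$.

The $d$ and $L$ factors of $I$, together with the prefactor, make up
$r^2$, where $r\equiv|\tau_dc_5/\tau_Ly\bar y|$. Suppose that $c_5$ comes
from exchange of the $d$ fields alone. Then $r$ is the ratio of the
cofactor matrices of $M_d$ and $M_L$, each contracted with its own Yukawa
couplings. If these couplings are equal and the cofactors proportional,
it is the $r$ of [1].

The use of Eq.~(8) lies in an invariance of $I$. Consider the theory
\begin{equation}
W'(\Phi)=z\,W(U\Phi),
\tag{9}
\end{equation}
where $z\ne0$ and $U$ is any invertible linear map that commutes with
$SO(10)$ and matter parity and is diagonal on the families. The kinetic
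terms are again canonical. Since $U$ need not be unitary, this theory has
a different spectrum.

We first find its vacuum. The point $U^{-1}v$ is $F$-flat and invariant
under the standard model group. Its only possible $D$ term is that of
$\chi$, the generator commuting with $SU(5)$. Now $v$ is $D$-flat and
breaks $\chi$, so it has components with both signs of $\chi$, and so
does $U^{-1}v$. Thus $v'=e^{\theta\chi}U^{-1}v$ is $D$-flat for some real
$\theta$. By gauge invariance we may replace $U$ in Eq.~(9) by
$Ue^{-\theta\chi}$. Then $v=Uv'$, and $U$ still commutes with $SU(5)$.

Let $U_\gamma$ and $\ov U_\gamma$ be the action of $U$ on the multiplets
of type $\gamma$ and on their conjugates. (They coincide for real types.)
The new mass matrices are $z\ov U_\gamma^{\,T}M_\gamma U_\gamma$. Their
null vectors are $U_\gamma^{-1}N$ and $\ov U_\gamma^{-1}\ov N$. For the
eaten types these differ from $tv'$ and $t^\dagger v'$ by reciprocal
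factors, since $t$ and $t^\dagger$ have opposite $\chi$. Using
$U_\gamma^{-1}B$ and $\ov U_\gamma^{-1}\ov B$ in Eq.~(6), we get
\begin{equation}
\tau'_\gamma=z^{\,n_\gamma-k_\gamma}\det U_\gamma\,\det\ov U_\gamma\;\tau_\gamma .
\tag{10}
\end{equation}

By Schur's lemma $U$ acts on the copies of each $SU(5)$ representation
$\rho$ through a single matrix $U_\rho$. In
$\prod|\tau'_\gamma|^{w_\gamma}$ the power of $|\det U_\rho|$ is twice
the total weight of $\rho$, which is zero. The power of $|z|$ is
$\sum w_\gamma(n_\gamma-k_\gamma)=-w_L=2$. Finally, each of $y$, $\bar y$
and $c_5$ is multiplied by $z$ and by one factor for each external matter
field. For $c_5$ this holds both for contact terms and for exchange
diagrams, where $U$ cancels between the vertices and the propagator. The
matter factors cancel in $c_5/y\bar y$, which is therefore multiplied by
$1/z$. It follows that {\it $I$ is invariant under every transformation
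of the form (9).}

Now let $s$ be a coupling, or a singlet VEV along a flat direction.
Suppose the theory has a $U(1)$ or $U(1)_R$ symmetry when $s$, and no
other parameter, is given a charge. By holomorphy the symmetry extends to
complex angles, so a change in $s$ is a transformation of the form (9).
We conclude that {\it if proton decay is suppressed by the breaking of a
$U(1)$ through a single parameter $s$, the total correction is
$\epsilon_3=(3\at/10\pi)(2\ln F+\ln I)$ with $I$ independent of $s$,
however many split multiplets become light as $s$ decreases.}

The order-of-magnitude cancellation found in [4] has the same origin, and
holomorphic matching at a GUT threshold is discussed in [11]. The
statement above is an equality and assumes nothing about the sizes of the
VEVs or couplings. It shows that a compensating sector must involve a
parameter that rescalings cannot remove. In [1] this is the mass of the
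added multiplets, which has no connection with $F$. We want one that also
controls $F$.

\section{Reversing the correlation with one adjoint}

\noindent
(I) The Pfaffian:

Any invariant superpotential $W_A$ for the adjoint is a function of five
basic invariants. For $A={\rm diag}(x_1,\dots,x_5)\otimes i\sigma_2$,
with the $x_i$ canonically normalized, these are
\begin{equation}
p_k=\sum_ix_i^{2k}\quad(k=1,\dots,4),\qquad \Pf A=x_1x_2x_3x_4x_5 .
\tag{11}
\end{equation}
The $p_k$ are traces. The Pfaffian is the contraction of five $A$'s with
the $\epsilon$ tensor. It vanishes to second order at Eq.~(4), and so
does not disturb the missing VEV.

Define, at the vacuum,
$\omega_k=2k\,a^{2k-2}\,\partial W_A/\partial p_k$ and
$m_P=a^3\,\partial W_A/\partial\Pf A$. Stationarity in $x_3$ gives
$\sum\omega_k=0$. The octet contains the direction
$\delta x=(0,0,1,-1,0)/\sqrt2$. The $SU(2)_L$ and $SU(2)_R$ triplets
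contain $(1,\mp1,0,0,0)/\sqrt2$. Along these directions all five
invariants have zero first derivative, so the masses involve only their
second derivatives. This gives $m_8=\sum(2k-1)\omega_k$ and
$m_{3,R}=\omega_1\mp m_P$. Eliminating $\omega_1$,
\begin{equation}
m_8=2\omega_2+4\omega_3+6\omega_4,\qquad
m_{3,R}=-(\omega_2+\omega_3+\omega_4)\mp m_P .
\tag{12}
\end{equation}

If $m_P=0$, then $|m_8|\ll|m_3|$ requires the terms in $m_8$ to cancel.
The Pfaffian is thus the only term in $W_A$ that can produce this
hierarchy without a cancellation.

In [7,8] the Pfaffian is absent because of the symmetry $A\to-A$ that
forbids $T_1T_2$, and it cannot simply be restored. Let $P$ and $K$ be
singlets with VEVs. If $PT_1AT_2$ and $K\Pf A$ are both neutral under the
Abelian symmetries, so is $KPT_1T_2\,p_1^3$, which makes the doublets
superheavy. An $R$ symmetry avoids this, because the last operator then
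carries twice the charge of $W$.

\vspace{0.2cm}
\noindent
(II) The model:

Take the charged fields of the minimal model, with the following charges
under $U(1)_R\times U(1)_{PQ}\times U(1)_q\times\mathbb{Z}_2$. The
superpotential has $R=2$.
\[
\begin{array}{c|ccccccc|cccccc|c}
&A&T_1&T_2&C&\ov C&C'&\ov C'&Y&Y'&S_{1,2}&Z&P&K&\eta\\ \hline
R&0&2&0&0&0&2&2&2&2&0&0&0&2&2\\
PQ&0&-2&0&1&-1&1&-1&0&0&0&0&2&0&0\\
q&0&0&0&1&1&-2&-2&0&-2&1&1&0&0&0\\
\mathbb{Z}_2&-&+&-&+&+&+&+&+&+&+&-&+&-&+
\end{array}
\]
The second group consists of singlets. The families $\psi_i$ have charges
$(0,1,-n_i,+)$, with integers $n_i\ge0$ and $n_3=0$. The last entry,
$\eta$, is a small mass parameter that breaks $U(1)_R$ explicitly. As
usual for a spurion, it enters $W$ holomorphically [12]. We admit every
operator consistent with these charges, suppressed by powers of a cutoff
$M_*$. The essential terms are
\begin{align}
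W={}&Y(p_1-M_A^2)+\frac{\eta}{M_*^2}\,p_2+\frac{K}{M_*^3}\Pf A
+\frac{P}{M_*}T_1AT_2+\frac{\eta}{2}T_2^2\notag\\
&+\ov C'\Big(\frac{ZA}{M_*}+S_1\Big)C+\ov C\Big(\frac{ZA}{M_*}+S_2\Big)C'
+Y'(\ov CC-Z^2)+\dots
\tag{13}
\end{align}
The second line is the mechanism of [8]. The use of a charge such as $q$
to protect it follows [7,8].

The complete Higgs superpotential is easy to describe. Every term
contains exactly one factor with $R=2$, and all Higgs fields with $R=0$
have $q\ge0$. This leaves four kinds of term.

(a) $Y$, $\eta$ or $K$ times a function of $A$ and $T_2$. The charge $q$
excludes spinors, $S_i$ and $Z$, and $PQ$ excludes $P$.

(b) $PT_1$ times a function of $A$ and $T_2$, for the same reasons.

(c) $C'$ or $\ov C'$ times exactly one unprimed spinor, exactly one of
$S_1,S_2,Z$, and a function of $A$, $T_2$ and $P$. This follows because
the number of unprimed spinors must be odd and the accompanying fields
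must have $q=2$. Of these, $\ov C'C$, $\ov CC'$ and $P\ov C'\ov CT_2$ are
allowed, while $C'CT_2$ is forbidden by $PQ$.

(d) $Y'$ times fields of total charge $q=2$.

Look for a vacuum with $T_i=C'=\ov C'=Y'=0$, with $A$ as in Eq.~(4), and
with $\langle C\rangle=\langle\ov C\rangle=\Omega$ in the $SU(5)$-singlet
direction. Only the terms (a) contribute to $F_A$. They reduce to
\begin{equation}
W_A=Yf_Y(A)+\eta f_\eta(A)+Kf_K(A)\Pf A,
\tag{14}
\end{equation}
where the $f$'s are arbitrary even invariants. The equation $F_Y=0$ fixes
$a$, with $3a^2\simeq M_A^2$. The equation $F_K=0$ holds identically. The
gradient of $W_A$ is invariant under $SO(4)\times U(3)$, so it points
along $B-L$. Thus $F_A=0$ is a single equation, with solution
\begin{equation}
Y=-\eta\,\frac{df_\eta/da}{df_Y/da}.
\tag{15}
\end{equation}

The $F$ terms of $C'$ and $\ov C'$ each have one standard model singlet
component. They are linear in $S_1$ and $S_2$ and fix them, while
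$F_{Y'}=0$ fixes $\Omega$. The remaining $F$ terms and the $D$ terms
vanish. Note that $a$, $S_i$ and $\Omega$ do not depend on $\eta$, $K$
or $P$.

The VEVs of $Z$, $P$ and $K$ are undetermined, as are several singlet
VEVs in [8]. They may equally be regarded as fixed spurions. The other
neutral Higgs fields that are not eaten are massive for generic
couplings. Indeed $S_1$, $S_2$ and $\Omega$ pair with $\ov C'$, $C'$ and
$Y'$, the field $Y$ pairs with $a$, and the $I_{3R}$ direction has mass
$m_R$.

To find the masses of the vectors we use the $SO(10)$ element
\[
D={\rm diag}(\sigma_3,1_2,\sigma_3,\sigma_3,\sigma_3),
\]
which reverses $\langle A\rangle$. Let $\Phi(A)$ be any $10\times10$
matrix built covariantly from $A$, with or without $\epsilon$ tensors. At
the vacuum it commutes with $SO(4)\times U(3)$. It is therefore a
combination of $\langle A\rangle$ and the unit matrices on the
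$4\times4$ and $6\times6$ blocks. If $\Phi$ is odd in $A$, then
$D\Phi D^{-1}=-\Phi$, and only $\langle A\rangle$ survives.

By the $\mathbb{Z}_2$, the terms $PT_1\Phi T_2$ and $KT_2\Phi T_2$ both
have odd $\Phi$. The first therefore gives mass only to color triplets.
The second vanishes by antisymmetry. The mass of $T_2$ comes from $Y$ and
$\eta$ alone, and by Eq.~(15) it is proportional to $\eta$.

With rows labelled by the $\ov{\bf 5}$'s of $(T_1,T_2,C,C')$ and columns
by the ${\bf 5}$'s of $(T_1,T_2,\ov C',\ov C)$, we have to all orders
\begin{equation}
M_\gamma=\begin{pmatrix}
0&m_T&0&0\\ -m_T&\eta_\gamma&\zeta_\gamma&0\\
0&0&m_\gamma&0\\ 0&0&0&\ov m_\gamma
\end{pmatrix},\qquad\gamma=d,L .
\tag{16}
\end{equation}
Here $m_T\simeq Pa/M_*$ for the triplets and $m_T=0$ for the doublets.
Also $\eta_\gamma\propto\eta$ and $\zeta_\gamma\propto P$. The doublets
of $T_1$ are exactly massless, and all the others are heavy.

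There is only one source of $d=5$ proton decay. To see this, combine $PQ$
with $\chi$ so that $\Omega$ is neutral. The only VEV carrying the
resulting charge is $P$, with charge 2, whereas the proton-decay
operators have charge 4. Hence $c_5\propto P^{-2}$. Contact terms and
Yukawa vertices contain no negative power of $P$. The only element of
$M_d^{-1}$ of order $P^{-2}$ is $(M_d^{-1})_{11}=\eta_d/m_T^2$. So
Planck-suppressed contact operators are absent, and
\begin{equation}
M_{\rm eff}=|m_T^2/\eta_d|\propto1/|\eta| .
\tag{17}
\end{equation}
As in [1], we quote this for equal doublet and triplet Yukawa couplings.
Clebsch factors multiply it by numbers independent of $\eta$ and $K$,
since neither can appear in a term containing $T_1$.

Eqs.~(12), (14) and (15) give, again to all orders,
\begin{equation}
m_8\propto\eta,\qquad m_3=-Kf_Ka^3+O(\eta).
\tag{18}
\end{equation}
A symmetry lies behind the common factor of $\eta$ in Eqs.~(17) and (18).
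At $\eta=0$ the VEVs of $A$ and $K$ preserve the product of $D$, the
$\mathbb{Z}_2$, and the $R$ transformation $W\to-W$. This forbids masses
for the octet and for the doublets of $T_2$. It allows opposite masses
for the $SU(2)_L$ and $SU(2)_R$ triplets, which $D$ interchanges. That
$R$ symmetries leave exotic states massless in unified theories is
usually an obstacle [13]. Here the exotic state is the one that
$\alpha_s$ needs.

\vspace{0.2cm}
\noindent
(III) The threshold correction:

It remains to evaluate $I$. After $S_1$ and $S_2$ have adjusted,
$m_\gamma$ and $\ov m_\gamma$ are proportional to $(B-L)-1$ at leading
order in $a/M_*$. This is $-\frac43$ for $d$ and $-2$ for $L$. From
Eq.~(16), $\tau_d=m_T^2m_d\ov m_d$ and $\tau_L=\eta_Lm_L\ov m_L$, so
$r=4/9$.

For $\gamma=Q,u,e$ the fields lie in $(A,C,C')$ and their conjugates. In
Eq.~(6) let $B$ and $\ov B$ be the basis vectors of $A$ and of the primed
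spinors. The denominator is then the product of the $C$ and $\ov C$
components of the null vectors. By (c) there is no $\ov C'C'$ mass, so
the numerator is, up to sign, the product of the $\ov C'A$ and $AC'$
masses. At leading order all four factors involve only $Z$ and $\Omega$,
which preserve $SU(5)$. Thus $|\tau_Q|=|\tau_u|=|\tau_e|$, and these
cancel in $I$.

Higher operators correct these ratios by terms of relative order
$a^2/M_*^2$, which contain neither $\eta$ nor $K$. Therefore
\begin{equation}
I=I_0\left|\frac{m_8}{m_3}\right|^5,\qquad
I_0=\frac{16}{81}\left[1+O(a^2/M_*^2)\right],
\tag{19}
\end{equation}
with $I_0$ exactly independent of $\eta$ and $K$. This agrees with
Eq.~(5) at $\xi=0$. As section 3 requires, $I$ does not depend on $P$ or
$Z$. It depends on $\eta$ and $K$ only through their ratio, which no
rescaling can change.

By Eqs.~(17) and (18), the mass $M_0\equiv M_{\rm eff}|m_8/m_3|$ is
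independent of $\eta$, apart from corrections of relative order
$m_8/m_3$. Substituting $|m_8/m_3|=M_0/FM_G$ in Eq.~(8) gives
\begin{equation}
\epsilon_3=\frac{3\at}{10\pi}
\left[-3\ln F+5\ln\frac{M_0}{M_G}+\ln I_0\right].
\tag{20}
\end{equation}
The doublet-triplet sector still contributes $+2\ln F$, as found in [1].
The symmetry forces the octet to contribute $-5\ln F$ along with it.
{\it Decreasing the single parameter $\eta$ suppresses proton decay and
lowers $\alpha_s$, for generic values of all other couplings in $W$.}

The measured gauge couplings now determine $F$ in terms of parameters of
order one. Take the coefficients displayed in Eq.~(13), and write
$\lambda=P/M_*$ and $\kappa=K/M_*$. Then
\begin{equation}
m_8=\frac{8\eta a^2}{M_*^2},\qquad
|m_3|\simeq\frac{\kappa a^3}{M_*^2},\qquad
M_{\rm eff}=\frac{\lambda^2a^2}{\eta},\qquad
M_0\simeq\frac{8\lambda^2a}{\kappa}.
\tag{21}
\end{equation}
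The $X$ bosons have mass $M_X=ga$. The condition
$\sum(b_1^\gamma-b_2^\gamma)\ell_\gamma=0$, which defines $M_G$, receives
contributions from $X$, the weak triplet, $d$ and $L$. It reads
\begin{equation}
M_X^2|m_3|=M_G^3\,(4F/9)^{1/5}.
\tag{22}
\end{equation}
Keeping $M_G$ at its measured value thus requires $a\propto F^{1/25}$,
which changes the $-3$ in Eq.~(20) to $-14/5$. Eliminating $a$,
\begin{equation}
F^{14/5}=\left(\frac49\right)^{11/5}\frac{8^5\lambda^{10}}{g^2\kappa^6}
\left(\frac{M_*}{M_G}\right)^2
\exp\left(-\frac{10\pi\epsilon_3}{3\at}\right).
\tag{23}
\end{equation}

For illustration let $\lambda=\kappa=\frac12$, $g^2/4\pi=\at=0.04$,
$M_G=2\times10^{16}$ GeV, $M_*=2.4\times10^{18}$ GeV and
$\epsilon_3=-0.025$. Then $F\simeq3\times10^3$ and, in GeV,
\begin{equation}
\begin{array}{lll}
M_{\rm eff}\simeq6.5\times10^{19},&a\simeq2.4\times10^{17},&
M_X\simeq1.7\times10^{17},\\
m_3\simeq1.2\times10^{15},&m_8\simeq1.8\times10^{13},&
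\eta\simeq2.2\times10^{14}.
\end{array}
\tag{24}
\end{equation}
Without the Pfaffian the same $F$ would give $\epsilon_3\simeq+0.07$. The
one very small parameter is $\eta/M_*\simeq10^{-4}$, and setting it to
zero restores a symmetry.

These numbers are sensitive to the couplings of order one, as Eq.~(23)
shows. They also omit two-loop running between the heavy thresholds, and
gauge kinetic operators of relative size $a^2/M_*^2\simeq0.01$. A shift
of $0.01$ in the required $\epsilon_3$ changes $F$ by a factor of about
$2.5$. If the sparticle spectrum calls for $\epsilon_3=0$, the same
couplings give $F\simeq300$.

\section{Conclusion}

We have shown that for any Higgs sector of supersymmetric $SO(10)$ the
total one-loop correction to $\alpha_s$ is given by Eq.~(8), where $I$ is
unchanged by rescaling or mixing the Higgs fields. The positive
correlation that Barr found in the doublet-triplet sector therefore holds
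for the entire theory whenever proton decay is controlled by a single
$U(1)$-breaking parameter.

We have also shown that the correlation can be reversed with one adjoint
along $B-L$ and the minimal set of charged fields. The Pfaffian keeps the
weak triplet heavy, and an $R$ symmetry ties the octet mass to the
proton-decay amplitude. The missing VEV, the massless doublets and the
absence of $d=5$ contact operators hold to all orders in the
superpotential. The parameter $\eta$ must be fitted to $\alpha_s$, on
which it acts logarithmically, and a large $F$ then follows. Neither the
separate compensating sector of [1] nor the cancellation of [7] is
needed.

In other respects the model is less complete than that of [7]. We have
not given an origin for $\eta$, for the VEVs of $Z$, $P$ and $K$, or for
the $\mu$ term. The charges allow Yukawa couplings with insertions of $A$
and $\ov CC$, and Majorana masses for the right-handed neutrinos, but we
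have not fitted the fermion masses. A prediction for $p\to K^+\bar\nu$
would need such a fit and a sparticle spectrum, and would have to take
account of the large $\tan\beta$ implied by Eq.~(16).

The two models differ sharply in gauge-mediated decay. In [7], $M_X$ is
at most about $10^{16}$ GeV and $p\to e^+\pi^0$ is within experimental
reach. Here Eq.~(22) puts $M_X$ near $10^{17}$ GeV, so an observation of
that mode at the rate predicted in [7] would exclude the present model.

\section*{References}

\begin{enumerate}
\item S.M. Barr, ``The Problem of $\alpha_s$ in Supersymmetric Unified
Theories,'' hep-ph/9806217.
\item V. Lucas and S. Raby, {\it Phys. Rev.} {\bf D54}, 2261 (1996).
\item S. Pokorski, K. Rolbiecki, G.G. Ross, and K. Sakurai,
arXiv:1902.06093; C.-W. Chiang and T. Fukuyama, arXiv:2607.04250;
S. Hor, N. Nagata, and T.T. Yanagida, arXiv:2610.01613.
\item N. Maekawa and T. Yamashita, {\it Phys. Rev. Lett.} {\bf 90},
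121801 (2003), hep-ph/0209217.
\item K.S. Babu and S.M. Barr, {\it Phys. Rev.} {\bf D65}, 095009 (2002),
hep-ph/0201130.
\item S. Dimopoulos and F. Wilczek, preprint NSF-ITP-82-07;
K.S. Babu and S.M. Barr, {\it Phys. Rev.} {\bf D48}, 5354 (1993).
\item K.S. Babu, J.C. Pati, and Z. Tavartkiladze, {\it JHEP} {\bf 06},
084 (2010), arXiv:1003.2625. See Eqs.~(9)--(10) and footnote 6. Their
$M_{\rm eff}\cos\gamma$ is our $M_{\rm eff}$, and their $\hat p^2/p^2$ is
our $|1-\xi|$.
\item S.M. Barr and S. Raby, {\it Phys. Rev. Lett.} {\bf 79}, 4748
(1997), hep-ph/9705366.
\item J. Hisano, H. Murayama, and T. Yanagida, {\it Nucl. Phys.}
{\bf B402}, 46 (1993).
\item J.L. Chkareuli and I.G. Gogoladze, {\it Phys. Rev.} {\bf D58},
055011 (1998); B. Bajc, P. Fileviez P\'erez, and G. Senjanovi\'c,
{\it Phys. Rev.} {\bf D66}, 075005 (2002).
\item V. Kaplunovsky and J. Louis, {\it Nucl. Phys.} {\bf B444}, 191
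(1995).
\item N. Seiberg, {\it Phys. Lett.} {\bf B318}, 469 (1993).
\item M. Fallbacher, M. Ratz, and P.K.S. Vaudrevange, {\it Phys. Lett.}
{\bf B705}, 503 (2011).
\end{enumerate}

\end{document}
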